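# A Short Proof of the Round-Approximation Tradeoffs for Peeling in Sublinear MPC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrović, Pan, and Sheu recently showed that four peeling-based graph problems can be approximated within a factor of $(2+\epsilon)(t+1)$ in $O(\log^{1/(t+2)} n\cdot\operatorname{poly}(\log\log n))$ rounds of sublinear MPC. We give a short, self-contained proof of this tradeoff. We prune one layered graph shared by all vertices, instead of a separate tree for each vertex, and a single inequality measures progress for all four problems.

The proof also improves the bounds. For every integer $t\ge0$, in the same number of rounds and with $O(n^\delta)$ local memory, we obtain the following.

- **Edge orientation.** Out-degree at most $(1+\epsilon)(t+2)\alpha(G)$, where $\alpha(G)$ is the optimum.
- **Densest subgraph.** A $(1+\epsilon)(t+2)$-approximation. The earlier restriction $t\le2$ disappears, and the global memory drops to $\tilde O(m+n)$.
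- **$k$-core decomposition.** All coreness values within a factor of $(1+\epsilon)(t+2)$.
- **Coloring.** A proper coloring with at most $(1+\epsilon)(t+2)\alpha(G)+1$ colors.

## 1 Introduction

In the Massively Parallel Computation (MPC) model [KSV10, GSZ11], the input is spread over machines that compute and communicate in synchronous rounds. In each round, a machine may send and receive only as much data as its local memory holds. We work in the sublinear regime, where the local memory is $O(n^\delta)$ words for an $n$-vertex graph and a fixed $\delta\in(0,1)$. The total over all machines is the global memory.

Repeatedly removing the vertices of low degree approximates several density-related problems in $O(\log n)$ steps. Building on sparsification [GU19], Ghaffari, Lattanzi, and Mitrović [GLM19] solved such problems in $\tilde O(\sqrt{\log n})$ MPC rounds. Ghaffari and Grunau [GG25] reached $\operatorname{poly}(\log\log n)$ rounds for orientation and coloring, with an $O(\log\log n)$ approximation factor. Mitrović, Pan, and Sheu [MPS26] then proved a full tradeoff between rounds and approximation, and extended it to densest subgraph and $k$-core decomposition. Their proof builds pruned trees around every vertex, and each extension needs a substantial argument of its own. This raises a question:

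> *Is there one short argument behind the tradeoff for all four problems?*

We give such an argument.

### 1.1 Our results

| Problem | Reference | Approximation | Range of $t$ | Global memory |
|---|---|---|---|---|
| Orientation, coloring | [MPS26] | $(2+\epsilon)(t+1)$ | all | $\tilde O(m+n)$ |
| | This paper | $(1+\epsilon)(t+2)$ | all | $\tilde O(m+n)$ |
| Densest subgraph | [MPS26] | $(2+\epsilon)(t+1)$ | $t\le2$ | $\tilde O(m+n^{1+\delta})$ |
| | This paper | $(1+\epsilon)(t+2)$ | all | $\tilde O(m+n)$ |
| $k$-core decomposition | [MPS26] | $(2+\epsilon)(t+1)$ | all | $\tilde O(m+n^{1+\delta})$ |
| | This paper | $(1+\epsilon)(t+2)$ | all | $\tilde O(m+n^{1+\delta})$ |

*Table 1. Every row takes $O(\log^{1/(t+2)}n\cdot\operatorname{poly}(\log\log n))$ rounds. Both coloring bounds allow one additional color.*

> **Result 1.** Fix $\epsilon,\delta\in(0,1)$. For every integer $t\ge0$, possibly depending on $n$, there are MPC algorithms with $O(n^\delta)$ local memory and $O(\log^{1/(t+2)}n\cdot\operatorname{poly}(\log\log n))$ rounds that compute, with probability at least $1-n^{-5}$:
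>
> 1. an orientation of out-degree at most $(1+\epsilon)(t+2)\alpha(G)$;
> 2. a proper coloring with at most $(1+\epsilon)(t+2)\alpha(G)+1$ colors;
> 3. a $(1+\epsilon)(t+2)$-approximate densest subgraph;
> 4. a $(1+\epsilon)(t+2)$-approximate $k$-core decomposition.
>
> The global memory is $\tilde O(m+n)$ for the first three and $\tilde O(m+n^{1+\delta})$ for the fourth.

Since $(1+\epsilon/2)(t+2)\le(2+\epsilon)(t+1)$, Result 1 implies the tradeoffs of [MPS26] for all four problems. Taking $t=\lceil\log\log n/\log\log\log n\rceil$ gives their second result, now also for densest subgraph.

> **Result 2.** All four problems can be approximated within $O(\log\log n/\log\log\log n)$ in $\operatorname{poly}(\log\log n)$ rounds of sublinear MPC.

The only outside tools we use are the Chernoff bound and constant-round sorting and prefix sums.

### 1.2 An outline of our approach

#### 1.2.1 Outline of [GG25] and [MPS26]

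In [GG25], each vertex grows a tree of walks by graph exponentiation. After every doubling, each tree node discards its heaviest branches, and these are charged to the out-degree. The tradeoff of [MPS26] comes from doubling several times between prunings.

In both papers, a vertex occurs in many trees and may receive a different peeling time in each. The answers must be reconciled, and then compared with an ideal peeling along monotone paths.

#### 1.2.2 Pruning a single layered graph

We unroll $L$ peeling steps into a graph with one node $(v,i)$ for each vertex $v$ and time $i$. The arcs of $(v,i)$ lead to a sample of the neighbors of $v$ at time $i-1$. We prune this graph in $t$ sweeps.

Sweep $j$ works inside blocks of $r^j$ consecutive times, where $r\approx\log^{1/(t+2)}n$. Each node deletes the arcs that begin the most paths. A node that still begins more than $b$ paths is *frozen*: it loses all its arcs and is exempt from peeling. A block of the next size then has at most $b^{2r}$ paths from any node, so they fit on one machine. After the last sweep, we peel the pruned graph exactly. There is only one computation, so nothing has to be reconciled.

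Progress rests on the inequality
$$\sum_{v}(\deg_X(v)-k)^+\le k|X|,$$
where $\deg_X(v)$ counts the neighbors of $v$ in $X$. It holds for every $X$ if the graph has an orientation of out-degree $k$. Applied to the level sets of the path counts, it shows that few nodes freeze. Applied to the surviving vertices, it shows that their number falls geometrically.

#### 1.2.3 Application to densest subgraph

We use the inequality only for polylogarithmically many sets, all of which the algorithm computes. If peeling stalls, one of them violates the inequality, and a violation exhibits a dense subgraph. This replaces the height-corrected combination of trees in [MPS26]. It also replaces their second peeling algorithm, which caused the restriction $t\le2$.

#### 1.2.4 Application to $k$-core decomposition

The inequality stays true if we count only vertices of coreness at most $k$, so the same progress bound applies to them. This replaces the batches, critical vertices, and two-variable recurrence of [MPS26].

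### 1.3 Related work

To our knowledge, [MPS26] contains the only earlier proof of the tradeoff, and we owe to it the idea of pruning only $t$ times. Deleting the heaviest children, and bounding the number of heavy vertices by counting paths, are due to [GG25].

Layer assignments go back to Barenboim and Elkin [BE08], and graph exponentiation to Lenzen and Wattenhofer [LW10]. Setting aside high-degree vertices and drawing a fresh sample for every step appear in [GU19, GLM19]. Raising the memory budget as the graph shrinks follows [ASS+18, GG25]. Searching for a dense subgraph among level sets is familiar from primal-dual algorithms such as [BGM14].

Our coloring follows the top-down plan of [GG25]. In place of a list-coloring algorithm such as [HKNT22], it uses the elementary random trials of Luby and Johansson [Lub93, Joh99].

Unrolling an iterative process over time is a standard device. Our contribution is to do the pruning in the unrolled graph and to analyze it through the inequality above.

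### 1.4 Open problems

We do not obtain a constant approximation in $\operatorname{poly}(\log\log n)$ rounds, a problem posed in [GG25, MPS26]. We also do not know whether the $k$-core tradeoff is possible with $\tilde O(m+n)$ global memory.

## 2 Preliminaries

### 2.1 Basic notation

Let $G=(V,E)$ have $n$ vertices and $m\ge1$ edges. For $X\subseteq V$, let $\deg_X(v)$ be the number of neighbors of $v$ in $X$, and let $E(X)$ be the set of edges inside $X$. We write $y^+=\max(y,0)$ and $\log=\log_2$. In memory bounds, $\tilde O$ hides powers of $\log n$.

The smallest possible maximum out-degree of an orientation of $G$ is $\alpha=\alpha(G)$. The *density* of a nonempty set $X$ is $|E(X)|/|X|$, and its maximum is $\rho^*$. The *coreness* $C(v)$ is the largest minimum degree of a subgraph containing $v$. A *$c$-approximate $k$-core decomposition* is an integer labeling $\tilde C$ with $\tilde C(v)\le C(v)\le c\,\tilde C(v)$ for all $v$.

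We assume that $n$ is large and that $1/\epsilon$ is an integer that is at least $10$. We prove the factor $(1+O(\epsilon))(t+2)$, which suffices after rescaling $\epsilon$. We also assume $t\le\log\log n$, since for larger $t$ the algorithm for $\lfloor\log\log n\rfloor$ already meets the claimed bounds. Throughout,
$$K=\epsilon^{-2}\lceil30\ln n\rceil,\qquad q=(1+\epsilon)K,\qquad r=\lceil\log^{1/(t+2)}n\rceil,\qquad\gamma=(1+5\epsilon)(t+2).$$
Note that $K$, $q$, and $r\ge2$ are integers.

### 2.2 Partial layer assignments

**Definition 2.1.** A *partial layer assignment* is a map $\ell:V\to\{1,2,\dots\}\cup\{\infty\}$. A neighbor $u$ of $v$ is an *up-neighbor* if $\ell(u)\ge\ell(v)$. The assignment has *out-degree at most $\Delta$* if every vertex of finite layer has at most $\Delta$ up-neighbors. It is *full* if all layers are finite.

From a full assignment we get an orientation of out-degree at most $\Delta$ by directing each edge toward the higher layer, with ties broken arbitrarily. In particular, $\rho^*\le\Delta$ in that case.

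### 2.3 Graph exponentiation and budget boosting

Sorting and prefix sums take $O(1)$ rounds with $O(n^\delta)$ local memory and linear global memory [GSZ11]. Hence in $O(1)$ rounds we can count degrees, or copy records to everyone who requests them.

**Lemma 2.2 (Graph exponentiation).** *Consider a directed multigraph with $N\le\operatorname{poly}(n)$ nodes, each carrying $\operatorname{poly}(\log n)$ words of data. Suppose at most $B\le n^{\delta/2}$ walks of length at most $T$ start at any node. Then every node can learn these walks, and the data along them, in $O(1+\log T)$ rounds with $O(n^\delta)$ local and $\tilde O(NB)$ global memory.*

*Proof.* Suppose every node knows its walks of length at most $s$. For each walk of length exactly $s$, it requests the walks of length at most $\min(s,T-s)$ from the endpoint. It receives $O(B)$ walks in total, and now knows its walks of length at most $\min(2s,T)$. ∎

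We group the steps of a process into phases of growing length. Given $a\ge1$ and $1/\log n\le\beta\le1$, put $x=\lceil4a/(\delta\beta)\rceil$. In the *$(a,\beta)$-schedule*, a phase that starts after $\tau$ steps consists of the next $L=\max(1,\lfloor\tau/x\rfloor)$ steps. The schedule ends as soon as a phase finishes with more than $2\beta^{-1}\ln n$ steps done.

**Lemma 2.3 (Budget boosting).** *The schedule has $O(x\log\log n)$ phases. In each of them, either $L=1$ or $e^{aL}\le\min(n^{\delta/2},e^{\beta\tau})$.*

*Proof.* After the first $x$ phases we have $L\ge\tau/(2x)$, so $\tau$ doubles every $2x$ phases. If $L>1$, then $aL\le\delta\beta\tau/4\le(\delta/2)\ln n$. ∎

### 2.4 Concentration inequality

**Lemma 2.4 (Chernoff bound).** *Let $Z$ be a sum of independent indicator variables with mean $\mu\le M$. Then $\Pr[|Z-\mu|>\epsilon M]\le2e^{-\epsilon^2M/3}$. For $M\ge K$, this is at most $2n^{-10}$.*

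## 3 The layered pruning meta algorithm

### 3.1 Algorithm overview

Fix a real parameter $k\ge1/2$. Algorithm 1 performs $L$ peeling steps on a set $W$ of remaining vertices, using a directed graph with levels $0,\dots,L$.

The *$j$-blocks* are obtained by cutting the levels, starting from level $0$, into intervals of $r^j$ levels. The last interval may be shorter. To *freeze* a node is to mark it and delete all its outgoing arcs.

> **Algorithm 1: Phase$(W,L,k)$.** Let $b=q^{3L}$.
>
> 1. **Sample.** Create a node $(v,i)$ for each $v\in W$ and $0\le i\le L$. For each $i\ge1$ and each ordered pair $(v,u)$ of adjacent vertices of $W$, toss $2K$ independent coins with success probability $1/(2k)$. For every success, add an arc from $(v,i)$ to $(u,i-1)$.
> 2. **Freeze.** Freeze every node with more than $b$ outgoing arcs.
> 3. **Prune.** For $j=1,\dots,t$, sweep each $j$-block from its lowest level upward. Nodes on its lowest level get weight $w_j=1$. Every other node $y$ does the following.
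>    - (a) Delete the $q$ outgoing arcs that lead to the largest weights $w_j$, or all outgoing arcs if there are fewer. Break ties by identifiers.
>    - (b) Set $w_j(y)=1+\sum_{y\to y'}w_j(y')$, summing over the remaining arcs.
>    - (c) If $w_j(y)>b$, freeze $y$ and reset $w_j(y)=1$.
> 4. **Peel.** Let $A_0=W$. For $i=1,\dots,L$, let $A_i$ consist of all $v\in W$ such that $(v,i)$ is frozen or has more than $(2+4\epsilon)q$ remaining arcs into $A_{i-1}\times\{i-1\}$.

> **Algorithm 2: Peel$(k)$.** Start with $W=V$ and $\ell\equiv\infty$. For each phase of the $(6r\ln q,\ \epsilon)$-schedule, consisting of steps $\tau+1,\dots,\tau+L$:
>
> 1. Run Phase$(W,L,k)$.
> 2. For each $v\in W$ that is missing from some $A_i$, set $\ell(v)=\tau+\min\{i:v\notin A_i\}$ and remove $v$ from $W$.

The *test sets* of level $i$ in a phase are $W$, $A_i$, and the sets
$$\{v\in W:w_j(v,i)\ge2^p\}\qquad(1\le j\le t,\ \ 0\le p\le\log b),$$
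where $p$ is an integer. The whole run has $\operatorname{poly}(\log n)$ test sets.

**Definition 3.1.** A set $X\subseteq V$ is *sparse for* $S\subseteq V$ if
$$\sum_{v\in S}(\deg_X(v)-k)^+\le k\,|X\cap S|.$$

The set $S$ appears only in the analysis. It will be either $V$ or the set of vertices of coreness at most $k$.

**Theorem 3.2.** *With probability at least $1-n^{-8}$, the output $\ell$ of Peel$(k)$ has the following properties.*

- **(P1)** *Its out-degree is at most $\gamma k$.*
- **(P2)** *Let $S\subseteq V$ and let $\tau$ be a step. If all test sets of the phases containing steps $1,\dots,\tau$ are sparse for $S$, then*
$$|\{v\in S:\ell(v)>\tau\}|\le(1-\epsilon)^\tau|S|.$$
*In particular, if all test sets are sparse for $S$, then every vertex of $S$ gets a finite layer.*

*The algorithm computes $\ell$ and the test sets in $r\cdot\operatorname{poly}(\log\log n)$ rounds with $O(n^\delta)$ local memory. A phase that starts with the set $W$ after $\tau$ steps uses $\tilde O(m+n+|W|\min(n^\delta,e^{\epsilon\tau}))$ global memory.*

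### 3.2 Proof of Theorem 3.2

#### 3.2.1 Sampling bounds

In a given phase, let $D_i(v,X)$ be the number of arcs from $(v,i)$ into $X\times\{i-1\}$ that Step 1 creates.

**Lemma 3.3.** *With probability at least $1-n^{-8}$, the following holds for every phase, every level $i\ge1$, every $v\in W$, and every test set $X$ of level $i-1$. With $\mu=(K/k)\deg_X(v)$,*
$$|D_i(v,X)-\mu|\le\epsilon\max(\mu,K).\tag{1}$$

*Proof.* All weights, deletions, and freezes at a level depend only on that level and the levels below it. So $X$ is determined by $W$ and the arcs leaving levels at most $i-1$. Conditioned on these, $D_i(v,X)$ is binomial with mean $\mu$. Apply Lemma 2.4 and a union bound over $n\operatorname{poly}(\log n)$ events. ∎

From now on we assume (1). Considering $\mu\le K$ and $\mu>K$ separately gives
$$(D_i(v,X)-q)^+\le(1+\epsilon)(\mu-K)^+=\frac qk(\deg_X(v)-k)^+.$$
Thus every test set $X$ of level $i-1$ that is sparse for $S$ satisfies
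$$\sum_{v\in S\cap W}(D_i(v,X)-q)^+\le q\,|X\cap S|.\tag{2}$$

#### 3.2.2 Out-degree bound

**Lemma 3.4.** *If $v\in W\setminus A_i$, then $\deg_{A_{i-1}}(v)\le\gamma k$.*

*Proof.* The node $(v,i)$ is not frozen, so it lost at most $q$ arcs in each of the $t$ sweeps. Hence $D_i(v,A_{i-1})\le(t+2+4\epsilon)q$. By (1), either $\deg_{A_{i-1}}(v)\le k$, or
$$\deg_{A_{i-1}}(v)\le\frac{k\,D_i(v,A_{i-1})}{(1-\epsilon)K}\le\frac{(1+2\epsilon)(1+\epsilon)}{1-\epsilon}(t+2)k\le\gamma k.\qquad∎$$

#### 3.2.3 Progress bound

Fix a phase whose test sets are all sparse for $S$, and let $s=|S\cap W|$.

**Lemma 3.5.** *On each level $i$, at most $\epsilon2^{-L}s$ nodes $(v,i)$ with $v\in S$ are frozen.*

*Proof.* Fix a sweep $j$ and a $j$-block. Let $M_i$ be the total weight of the nodes $(v,i)$ with $v\in S\cap W$, taken before the resets in Step 3(c). On the lowest level of the block, $M_i=s$.

For a higher level $i$, consider the test sets $X_p=\{u\in W:w_j(u,i-1)\ge2^p\}$. Each weight $w_j(u,i-1)$ is an integer in $[1,b]$, so
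$$w_j(u,i-1)\le\sum_{p:\,u\in X_p}2^p\le2\,w_j(u,i-1).$$
After Step 3(a), the node $(v,i)$ has at most $(D_i(v,X_p)-q)^+$ arcs into $X_p\times\{i-1\}$. Indeed, if one such arc remains, then the $q$ arcs just deleted led to nodes at least as heavy, and so they also led into this set. By (2),
$$M_i\le s+\sum_p2^p\sum_{v\in S\cap W}(D_i(v,X_p)-q)^+\le s+q\sum_p2^p|X_p\cap S|\le s+2qM_{i-1}.$$
Hence $M_i\le(3q)^Ls$, and this sweep freezes at most $(3q)^Ls/b$ of the nodes in question.

A node frozen in Step 2 contributes more than $b-q\ge b/2$ to the left side of (2) for $X=W$. So Step 2 freezes at most $2qs/b\le(3q)^Ls/b$ of them. The total is at most $(t+1)(3/q^2)^Ls$. This is at most $\epsilon2^{-L}s$, because $6(t+1)\le\epsilon q^2$. ∎

**Lemma 3.6.** *For $0\le i\le L$, we have $|A_i\cap S|\le(1-\epsilon)^is$.*

*Proof.* The case $i=0$ is trivial. If $v\in A_i\cap S$ and $(v,i)$ is not frozen, then $v$ contributes more than $(1+4\epsilon)q$ to the left side of (2) for $X=A_{i-1}$. By Lemma 3.5 and induction,
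$$|A_i\cap S|\le\frac{|A_{i-1}\cap S|}{1+4\epsilon}+\epsilon2^{-L}s\le(1-2\epsilon)(1-\epsilon)^{i-1}s+\epsilon(1-\epsilon)^{i-1}s=(1-\epsilon)^is.\qquad∎$$

#### 3.2.4 Space and round complexities

Call Step 2 *sweep $0$*. We count paths with parallel arcs distinguished, and we include the path of length zero.

**Lemma 3.7.** *After sweep $j$, where $0\le j\le t$, at most $b^{2r}$ paths start at any node and stay inside its $(j+1)$-block.*

*Proof.* At most $b$ paths start at a node and stay inside its $j$-block. For $j=0$ there is just one, and for $j\ge1$ their number is exactly $w_j$. Also, every node has at most $b$ outgoing arcs.

A path inside a $(j+1)$-block consists of $c\le r$ paths inside $j$-blocks, joined by $c-1$ arcs. So there are at most $\sum_{c=1}^rb^{2c-1}\le b^{2r}$ such paths from any node. ∎

If $L>1$, then Lemma 2.3 gives
$$b^{2r}=q^{6rL}\le\min(n^{\delta/2},e^{\epsilon\tau}).$$
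In particular, $L<(\log n)/r\le r^{t+1}$. If $L=1$, then again $L<r^{t+1}$, and after Step 2 each node starts at most $1+b=\operatorname{poly}(\log n)$ paths. In both cases, all levels lie in a single $(t+1)$-block.

Steps 1 and 2 take $O(1)$ rounds and $\tilde O(m+n)$ global memory. What a node does in sweep $j+1$ depends only on its paths inside its $(j+1)$-block after sweep $j$. Likewise, whether $v\in A_i$ depends only on the paths from $(v,i)$ after sweep $t$, and on which of their nodes are frozen. So each sweep, and also Step 4, is one application of Lemma 2.2 followed by local computation, with arcs between the relevant blocks ignored.

A phase therefore takes $O((t+1)\log\log n)$ rounds within the stated memory. By Lemma 2.3, there are $O(r(\log\log n)^2)$ phases.

#### 3.2.5 Summary

*Proof of Theorem 3.2.* Suppose that $v$ receives the layer $\tau+i$ in the phase that starts after $\tau$ steps. Then $v\notin A_i$, while all up-neighbors of $v$ lie in $A_{i-1}$. So Lemma 3.4 gives (P1).

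In the same phase, every vertex of layer greater than $\tau+i$ lies in $A_i$. Applying Lemma 3.6 to one phase after another gives the inequality in (P2). At the last step, the factor $(1-\epsilon)^\tau$ is below $1/n$, so no vertex of $S$ remains. The complexity bounds were shown in Section 3.2.4. ∎

## 4 Edge orientation

**Lemma 4.1.** *Suppose $G$ has an orientation in which every vertex of $S$ has out-degree at most $k$, and no edge is directed from $V\setminus S$ to $S$. Then every set $X$ is sparse for $S$.*

*Proof.* For $v\in S$, at least $(\deg_X(v)-k)^+$ edges are directed from $X$ to $v$. All these edges leave vertices of $X\cap S$, so there are at most $k|X\cap S|$ of them in total. ∎

The *guesses* are the numbers $k=(1+\epsilon)^j/2$ for $j=0,1,\dots$, up to the first one that is at least $n$. We run Peel$(k)$ for all $O(\log n)$ guesses in parallel. With probability at least $1-n^{-7}$, (P1) and (P2) hold in every run, and we assume this from now on.

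A *guarded* run is stopped at the end of a phase if
$$|\{v:\ell(v)>\tau\}|\le(1-\epsilon)^\tau n\tag{3}$$
fails for some step $\tau$ performed so far. Every phase of a guarded run starts with $|W|\le e^{-\epsilon\tau}n$, so the run uses $\tilde O(m+n)$ global memory. A guarded run that is never stopped produces a full layer assignment.

**Theorem 4.2.** *In $r\cdot\operatorname{poly}(\log\log n)$ rounds and $\tilde O(m+n)$ global memory, we can compute a full layer assignment with $O(\log n)$ layers and out-degree at most $(1+\epsilon)\gamma\alpha$ that satisfies (3) for all $\tau\ge0$.*

*Proof.* Perform a guarded run for every guess, and take the smallest guess whose run is never stopped. Some guess satisfies $\alpha\le k\le(1+\epsilon)\alpha$. By Lemma 4.1 with $S=V$ and by (P2), its run is never stopped. The bound on the out-degree follows from (P1). ∎

Directing the edges toward higher layers proves part 1 of Result 1.

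## 5 Coloring

Take the layer assignment of Theorem 4.2, and let $\Delta\le(1+\epsilon)\gamma\alpha$ be the largest number of up-neighbors of a vertex.

### 5.1 Vertex partitioning

Put each vertex into one of $H=\max(1,\lfloor\Delta/K\rfloor)$ parts, independently and uniformly. Let $d=\lfloor(1+\epsilon)\Delta/H\rfloor\le3K$. With probability at least $1-n^{-8}$, every vertex has at most $d$ up-neighbors in its own part. This is trivial if $H=1$, and otherwise follows from Lemma 2.4.

Give each part its own palette of $d+1$ colors, and delete the edges between parts. The total number of colors is
$$H(d+1)\le(1+2\epsilon)\Delta+1.$$

### 5.2 Random trials

For $h=1,2,4,\dots$, let $V_h=\{v:h\le\ell(v)<2h\}$. We color these $O(\log\log n)$ groups in decreasing order of $h$.

An uncolored vertex of the current group is *ready* once all its neighbors in higher layers are colored. In one *trial*, each ready vertex, with probability $1/2$, proposes a uniformly random color from its palette among those that no neighbor holds. It keeps the color if no neighbor proposes the same one. The coloring clearly stays proper.

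All colored or ready neighbors of a ready vertex $v$ are up-neighbors of $v$. So if $v$ has $g$ ready neighbors, it has at least $g+1$ available colors. Whatever the history, it is colored in the next trial with probability at least
$$\frac12\Big(1-\frac{g}{2(g+1)}\Big)\ge\frac14.$$

**Lemma 5.1.** *Let $N_\tau$ be the number of uncolored vertices of $V_h$ after $\tau$ trials on this group, and let $\beta=\epsilon/(8\ln(2d+2))$. Then $\mathbb E[N_\tau]\le2ne^{-\beta\tau}$.*

*Proof.* Let $T_v$ be the trial in which $v$ is colored, and let $z=8/7$. Given the history until $v$ becomes ready, its further waiting time is dominated by a geometric variable $Y$ with success probability $1/4$, and $\mathbb E[z^Y]=2$. Hence
$$\mathbb E[z^{T_v}]\le2\Big(1+\sum_u\mathbb E[z^{T_u}]\Big),$$
where $u$ ranges over the at most $d$ neighbors of $v$ in higher layers of $V_h$. Induction down the $h$ layers of the group gives $\mathbb E[z^{T_v}]\le(2d+2)^h$.

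Now use Markov's inequality, the bound $\min(1,y)\le y^{8\beta}$, and $\ln z>1/8$:
$$\Pr[T_v>\tau]\le\big((2d+2)^hz^{-\tau}\big)^{8\beta}\le e^{\epsilon h-\beta\tau}.$$
By (3), $|V_h|\le e^{-\epsilon(h-1)}n$, and the lemma follows. ∎

### 5.3 The algorithm

**Theorem 5.2.** *Given the layer assignment, a proper coloring with at most $(1+2\epsilon)\Delta+1$ colors can be computed with probability at least $1-2n^{-6}$. This takes $\operatorname{poly}(\log\log n)$ rounds and $\tilde O(m+n)$ global memory.*

*Proof.* For each group, perform the trials according to the $(2\ln(d+1),\beta)$-schedule. At the start of a phase of $L$ trials, every uncolored vertex of the group records its layer, its available colors, and its random choices for the phase. It points to its uncolored up-neighbors.

The state of a vertex after $L$ trials depends only on the records within $2L$ steps along these pointers. There are at most $(d+1)^{2L}$ such walks. By Lemmas 2.2 and 2.3, the phase takes $O(\log\log n)$ rounds, $O(n^\delta)$ local memory, and $\tilde O(m+n+N_\tau e^{\beta\tau})$ global memory. Over all groups there are $O((\log\log n)^4)$ phases.

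Abandon the attempt if $N_\tau>ne^{-\beta\tau}\log n$ at the end of some phase. By Lemma 5.1, Markov's inequality, and a union bound over the phases, this happens with probability at most $1/2$. Each attempt uses $\tilde O(m+n)$ global memory. One that is not abandoned colors every group completely, since each schedule ends with $\tau>2\beta^{-1}\ln n$. Run $\lceil6\log n\rceil$ independent attempts in parallel and output one that succeeds. ∎

This proves part 2 of Result 1.

## 6 Densest subgraph

**Lemma 6.1.** *Suppose $X$ is not sparse for $V$, and let $Y=\{v:\deg_X(v)>k\}$. Then $X\cup Y$ or $X\cap Y$ has density greater than $k$.*

*Proof.* The sum $\sum_{v\in Y}\deg_X(v)$ counts only edges inside $X\cup Y$, and it counts an edge twice only if the edge lies inside $X\cap Y$. Since $X$ is not sparse,
$$|E(X\cup Y)|+|E(X\cap Y)|\ge\sum_{v\in Y}\deg_X(v)>k(|X|+|Y|)=k(|X\cup Y|+|X\cap Y|).\qquad∎$$

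**Theorem 6.2.** *A set of density at least $\rho^*/((1+\epsilon)\gamma)$ can be computed in $r\cdot\operatorname{poly}(\log\log n)$ rounds and $\tilde O(m+n)$ global memory.*

*Proof.* Perform the guarded runs of Section 4. For every test set $X$ of every run, take as candidates the nonempty sets among $X\cup Y$ and $X\cap Y$, with $Y$ as in Lemma 6.1. Add the two endpoints of one edge as a further candidate. There are $\operatorname{poly}(\log n)$ candidates, so we can output the densest one in $O(1)$ more rounds.

If $\rho^*\le\gamma/2$, the single edge is dense enough. Otherwise, some guess satisfies $\gamma k<\rho^*\le(1+\epsilon)\gamma k$. By (P1), its run cannot produce a full layer assignment, so the run is stopped. By (P2), one of the test sets it has computed is not sparse for $V$. Lemma 6.1 then gives a candidate of density greater than $k$. ∎

This proves part 3 of Result 1.

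## 7 $k$-core decomposition

**Lemma 7.1.** *In the output of Peel$(k)$, if $\ell(v)=\infty$ then $C(v)>k$, and if $\ell(v)<\infty$ then $C(v)\le\gamma k$.*

*Proof.* Repeatedly remove a vertex of current degree at most $k$, directing its remaining edges away from it. This removes exactly the set $S=\{u:C(u)\le k\}$. Orient the other edges arbitrarily. By Lemma 4.1, every set is sparse for $S$. By (P2), every vertex of $S$ gets a finite layer, which proves the first claim.

For the second claim, take a subgraph of minimum degree $C(v)$ that contains $v$. A vertex of lowest layer in this subgraph has a finite layer and at least $C(v)$ up-neighbors. By (P1), $C(v)\le\gamma k$. ∎

**Theorem 7.2.** *A $(1+\epsilon)\gamma$-approximate $k$-core decomposition can be computed in $r\cdot\operatorname{poly}(\log\log n)$ rounds and $\tilde O(m+n^{1+\delta})$ global memory.*

*Proof.* Run Peel$(k)$ without a guard for every guess. Theorem 3.2 gives the complexity bounds.

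For a vertex $v$, let $k$ be the largest guess whose run leaves $\ell(v)=\infty$, and set $\tilde C(v)=\lfloor k\rfloor+1$. This is not the last guess, because $k<C(v)<n$. Applying Lemma 7.1 to $k$ and to the next guess gives
$$\tilde C(v)\le C(v)\le\gamma(1+\epsilon)k\le(1+\epsilon)\gamma\,\tilde C(v).$$
If there is no such guess, then $C(v)\le\gamma/2$. In that case, set $\tilde C(v)=0$ if $v$ is isolated and $\tilde C(v)=1$ otherwise. ∎

This proves part 4. All four algorithms use $O(n^\delta)$ local memory, and each fails with probability at most $n^{-7}+2n^{-6}\le n^{-5}$. Rescaling $\epsilon$ completes the proof of Result 1.
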